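\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sk}{Sk}
\newenvironment{enum}{\begin{list}{\textup{(\roman{enumi})}}{\usecounter{enumi}}}{\end{list}}

\begin{document}

\title{Tangent Cones of Exchangeable Coalescents Near Time Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which exchangeable coalescents have a scaling limit near time zero, in the sense that the Evans space has a tangent cone at a typical point. A $\Lambda$-coalescent has one if and only if $\Lambda[0,x]$ is regularly varying at zero with index in $[0,1)$. The convergence then includes the mass measure and holds for almost every realisation of the coalescent. For $\Xi$-coalescents we give a necessary and sufficient condition and classify the limits, which are size-biased branching trees in a random environment. We also characterise tightness and find all subsequential limits of $\Lambda$-coalescents.
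\end{abstract}

\section{Introduction}
\subsection{Statement of the main results}

Exchangeable coalescents are Markov processes of merging blocks which describe the genealogy of a sample from a large population. In Kingman's coalescent \cite{Kin} blocks merge two at a time. The $\Lambda$-coalescents of \cite{Pit,Sag} allow many blocks to merge into one, and the $\Xi$-coalescents of \cite{MS,Sch}, which form the whole class, allow several such mergers at once. Background can be found in \cite{Ber}.

Let $\Pi=(\Pi(t):t\ge0)$ be such a process, started from the partition of $\N$ into singletons. Write $N(t)$ for the number of blocks and $F(t)$ for the asymptotic frequency of the block containing $1$. We say that $\Pi$ comes down from infinity if $N(t)<\infty$ almost surely for all $t>0$. The Evans space $(E,\delta)$, introduced in \cite{Eva}, is the completion of $\N$ for the ultrametric
\[
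 \delta(i,j):=\inf\{t>0: i \text{ and } j \text{ are in the same block of }\Pi(t)\}.
\]
Its closed balls of radius $t$ correspond to the blocks of $\Pi(t)$. When $\Pi$ comes down from infinity, $E$ is compact and carries a probability measure $\nu$ which gives each ball the frequency of its block.

\c{S}eng\"ul \cite{Sen} proved that $(E,\eps^{-1}\delta,1)$ has a weak pointed Gromov--Hausdorff limit as $\eps\to0$, called the tangent cone, in two cases: for Kingman's coalescent, and when $\Lambda$ has a density equivalent at zero to $Ax^{1-\alpha}$ with $\alpha\in(1,2)$. For Kingman's coalescent he included the measure; see also \cite{LS}, where the limit is the Brownian coalescent point process. He asked whether the measure can be included for $\alpha<2$ and what happens for general coalescents, suggesting that some have no limit. We answer these questions for all $\Xi$-coalescents.

The connection between small times and continuous-state branching processes is well established. Block frequencies at one small time were described in \cite{BLG} under regular variation and in \cite{BBS08} for beta coalescents, which can be embedded in stable trees \cite{BBS07}. Their block sizes in a large sample are studied in \cite{MiP}. The number of blocks is treated for general $\Lambda$ in \cite{BBL10,BBL14} and for a class of $\Xi$ in \cite{Lim}, while \cite{GMSS} gives $\Xi$-coalescents whose rescaled block count stays random. Regular variation is known to be necessary for a limit law of an external branch \cite{DK} and for long-time scaling limits of critical branching processes \cite{ILP}. Our subject is the convergence of the whole space, with no assumption on the rates.

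Let $\Xi$ be a non-zero finite measure on $\Delta=\{x_1\ge x_2\ge\dots\ge0:\sum x_i\le1\}$. Put $a=\Xi(\{0\})$ and $\rho(dx)=\Xi(dx)/\sum x_i^2$ on $\Delta\setminus\{0\}$. In the $\Xi$-coalescent each pair of blocks merges at rate $a$. In addition, at rate $\rho(dx)$ the blocks are \emph{coloured by $x$}: each independently receives colour $i$ with probability $x_i$ and no colour with probability $1-\sum x_i$, and blocks of the same colour merge. The $\Lambda$-coalescent is the case where $\Xi$ is the image of $\Lambda$ under $y\mapsto(y,0,0,\dots)$. As in \cite{Lim}, set
\[
 h_x(q):=\sum_i(e^{-qx_i}-1+qx_i),\qquad \psi(q):=\frac a2q^2+\int h_x(q)\,\rho(dx),\qquad \phi(q):=\frac{\psi(q)}q .
\]
The function $\phi$ is continuous and strictly increasing. It is unbounded if $\Pi$ comes down from infinity (Lemma \ref{lem:counts}), and we then define
\[
 b(\eps):=\phi^{-1}(1/\eps),\qquad \X_\eps:=(E,\eps^{-1}\delta,b(\eps)\nu,1).
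\]
By exchangeability the base point $1$ could be any $i\in\N$. We write GHP for the pointed Gromov--Hausdorff--Prokhorov topology and GH for the pointed Gromov--Hausdorff topology, which ignores the measure.

\begin{thm}\label{thm:lambda}
For a non-zero finite measure $\Lambda$ on $[0,1]$ the following are equivalent.
\begin{enum}
\item $x\mapsto\Lambda[0,x]$ is regularly varying at $0$ with index $2-\alpha$ for some $\alpha\in(1,2]$.
\item $\Pi$ comes down from infinity and $\X_\eps$ converges weakly for GH as $\eps\to0$.
\item $\Pi$ comes down from infinity and $\X_\eps$ converges weakly for GHP as $\eps\to0$.
\item For some deterministic $c(\eps)>0$, $c(\eps)F(\eps)$ converges weakly as $\eps\to0$ to a variable with values in $(0,\infty)$.
\end{enum}
In this case the law of the limit $\mathbb S_\alpha$ in \textup{(iii)} depends only on $\alpha$. Moreover, if $\xi$ is sampled from $\nu$, then almost surely the conditional law of $(E,\eps^{-1}\delta,b(\eps)\nu,\xi)$ given $\Pi$ converges weakly for GHP to the law of $\mathbb S_\alpha$.
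\end{thm}

With simultaneous mergers, $\psi$ alone no longer determines the limit. Put $\psi_1=\psi$ and
\[
 \psi_k(q_1,\dots,q_k):=\int\prod_{j=1}^kh_x(q_j)\,\rho(dx)\quad(k\ge2),\qquad
 \psi^{(b)}_k(q_1,\dots,q_k):=\frac{\psi_k(bq_1,\dots,bq_k)}{b^{k-1}\psi(b)}\quad(k\ge1).
\]
We omit the subscript when $k=1$. Let $\B$ be the set of Bernstein functions $g$ with $g(q)\le q$ for all $q\geq0$, with the topology of pointwise convergence. Let $\sigma_cg(q):=g(cq)/c$ for $c>0$; the map $\sigma_c$ acts on measures by push-forward. Call $(\alpha,R)$ \emph{admissible} if $\alpha\in(1,2]$ and $R$ is a measure on $\B\setminus\{\id\}$ with
\[
 \int(1-g(1))\,R(dg)\le1,\qquad \sigma_cR=c^{\alpha-1}R\quad\text{for all }c>0.
\]

\begin{thm}\label{thm:xi}
For a non-zero finite measure $\Xi$ on $\Delta$ the following are equivalent.
\begin{enum}
\item $\psi$ is regularly varying at infinity with index $\alpha\in(1,2]$, and for each $k$ the function $\psi_k^{(b)}$ has a pointwise limit $\Psi_k$ as $b\to\infty$.
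\item $\Pi$ comes down from infinity and $\X_\eps$ converges weakly for GH as $\eps\to0$.
\item $\Pi$ comes down from infinity and $\X_\eps$ converges weakly for GHP as $\eps\to0$.
\end{enum}
The laws which arise as limits, in either topology, are in bijection with the admissible pairs through
\begin{equation}\label{eq:R}
 \Psi(q)=q^\alpha,\qquad \Psi_k(q_1,\dots,q_k)=\int\prod_{j=1}^k(q_j-g(q_j))\,R(dg)\quad(k\ge2).
\end{equation}
The pair $(\alpha,0)$ gives $\mathbb S_\alpha$. If $\alpha=2$ then necessarily $R=0$.
\end{thm}

For every $\alpha<2$ there are thus tangent cones which no $\Lambda$-coalescent produces. For example, take for $R$ a small multiple of the image of $y^{\alpha-2}dy$ under the map sending $y>0$ to the function $q\mapsto y(1-e^{-q/y})$.

We now describe the limit. A \emph{semigroup} on $\B$ is a family of laws $(Q_t:t\ge0)$, with $Q_0$ the point mass at $\id$, such that $\tilde g\circ g\sim Q_{s+t}$ whenever $g\sim Q_s$ and $\tilde g\sim Q_t$ are independent. We will show that exactly one semigroup satisfies
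\begin{equation}\label{eq:gen}
 \int\prod_{j=1}^k(q_j-g(q_j))\,Q_t(dg)=t\Psi_k(q_1,\dots,q_k)+O(t^2)\qquad(t\to0)
\end{equation}
for every $k\geq1$, uniformly for bounded $q_1,\dots,q_k$.

Fix a \emph{grid} $\bt=(t_0,\dots,t_K)$, where $0<t_0<\dots<t_K$. The \emph{skeleton} $\Sk_\bt(X)$ of an ultrametric measure space $X$ with base point $o$ is the tree whose vertices at level $i$ are the closed balls of radius $t_i$ inside $B(o,t_K)$, ordered by inclusion. Its leaves, at level $0$, are weighted by their masses, and the leaf containing $o$ is marked. Take independent $g_0\sim Q_{t_0}$ and $g_i\sim Q_{t_i-t_{i-1}}$, $1\le i\le K$, which we call the \emph{environment}, and put
\begin{equation}\label{eq:env}
 V_0:=g_0(\infty),\qquad V_i:=g_i(V_{i-1}),\qquad f_i(z):=1-\frac{g_i((1-z)V_{i-1})}{V_i}.
\end{equation}
Given the environment, let $T$ be the Galton--Watson tree started from one vertex at level $K$, in which a vertex at level $i\ge1$ has children at level $i-1$ with generating function $f_i$. Give the leaves $u$ independent weights $w_u$ with Laplace transform $1-g_0(q)/V_0$. The limit $\mathbb S$ is characterised by
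\begin{equation}\label{eq:limit}
 \E\big[H(\Sk_\bt(\mathbb S))\big]=\E\Big[V_K\sum_{u\text{ leaf of }T}w_u\,H(T,u)\Big]
\end{equation}
for all grids and all measurable $H\ge0$. These are size-biased trees in the sense of \cite{LPP}.

For $\Lambda$-coalescents the environment is deterministic: $Q_t$ is the point mass at the solution $u_t$ of
\begin{equation}\label{eq:u}
 \partial_tu_t(q)=-\Psi(u_t(q)),\qquad u_0(q)=q .
\end{equation}
Then $T$ is a discretised reduced L\'evy tree \cite[Section 2.7]{DLG}, and we denote the limit by $\mathbb S_\Psi$. The space $\mathbb S_\alpha$ is the case $\Psi(q)=q^\alpha$. There the mass of $B(o,t)$ has Laplace transform $(1+(\alpha-1)tq^{\alpha-1})^{-\alpha/(\alpha-1)}$. As the radius $t$ decreases, a ball splits into $j\ge2$ balls at rate $|\binom\alpha j|/((\alpha-1)t)$, multiplied by $j$ if it contains $o$.\footnote{For $\alpha<2$ these are the rates in the arXiv version of \cite{Sen} up to a constant factor, which there involves $A$. The limit cannot depend on $A$, since multiplying $\Lambda$ by a constant amounts to changing $\eps$.}

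Tightness holds under a weaker condition, which involves only $\psi$. A family indexed by $\eps$ is called tight if it is tight along every sequence $\eps_n\to0$.

\begin{thm}\label{thm:tight}
For a non-zero finite measure $\Xi$ on $\Delta$ the following are equivalent.
\begin{enum}
\item $\liminf_{q\to\infty}\psi(2q)/\psi(q)>2$.
\item $\Pi$ comes down from infinity and $(\X_\eps)$ is tight for GH.
\item $\Pi$ comes down from infinity and $(\X_\eps)$ is tight for GHP.
\item For some deterministic $c(\eps)>0$, the family $(c(\eps)F(\eps))$ is tight in $(0,\infty)$.
\end{enum}
\end{thm}

Condition (iv) does not presuppose compactness. So if $\Pi$ does not come down from infinity, no deterministic normalisation keeps even the mass of the unit ball of $(E,\eps^{-1}\delta,1)$ away from $0$ and $\infty$.

Our last result shows how badly convergence can fail. Let $\M$ be the set of critical branching mechanisms
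\[
 \Psi(q)=\int_{[0,\infty)}\frac{e^{-qy}-1+qy}{y^2}\,L(dy),\qquad \int(1\wedge y^{-1})\,L(dy)<\infty,
\]
with $\Psi(1)=1$ and $\int_1^\infty dq/\Psi(q)<\infty$; the integrand is $q^2/2$ at $y=0$. Convergence in $\M$ means pointwise convergence together with convergence of $\int_1^\infty dq/\Psi(q)$.

\begin{thm}\label{thm:subseq}
Suppose that the $\Lambda$-coalescent comes down from infinity and that $\eps_n\to0$. Then $\X_{\eps_n}$ converges weakly, for GH or equivalently for GHP, if and only if $\psi^{(b(\eps_n))}$ converges in $\M$ to some $\Psi\in\M$. The limit is $\mathbb S_\Psi$, and different $\Psi$ give different laws. There is a single $\Lambda$ for which every $\mathbb S_\Psi$, $\Psi\in\M$, is a limit along some sequence.
\end{thm}

\subsection{Directions for further research}
For a general $\Xi$ and a prescribed sequence of scales, Theorem \ref{thm:seq} below gives a necessary and sufficient condition, but one part of it is the tightness of the rescaled number of blocks. We make this part explicit only for $\Lambda$-coalescents. We also do not consider tangent cones at exceptional points, or non-linear rescalings of the masses for coalescents which stay infinite.

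\subsection{Outline of the paper}
Section \ref{sec:metric} reduces the convergence of ultrametric spaces to that of their skeletons. Section \ref{sec:seq} treats an arbitrary coalescent along an arbitrary sequence of scales. Theorems \ref{thm:tight} and \ref{thm:xi} are deduced in Section \ref{sec:xi}, and Theorems \ref{thm:lambda} and \ref{thm:subseq} in Section \ref{sec:lambda}.

\section{Convergence of metric spaces}\label{sec:metric}

All spaces are pointed, their closed balls are compact, and their measures are finite on balls. Let $d_c$ be the pointed Gromov--Hausdorff--Prokhorov distance between compact spaces. The GHP topology is induced by
\[
 \int_0^\infty e^{-r}\big(1\wedge d_c(B_X(o,r),B_Y(o,r))\big)\,dr ,
\]
and the GH topology is obtained by taking zero measures. We use the following facts from \cite{Khe}. Both topologies are Polish. A sequence converges if and only if its balls converge at every continuity radius of the limit. A set of spaces is relatively compact if and only if, for all $0<s<t$, the mass of $B(o,t)$ and the number $M(s,t)$ of closed $s$-balls needed to cover it are bounded on the set.

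The ultrametric spaces form a closed subset. In such a space the closed $s$-balls form a partition, and only finitely many distances larger than $s$ occur within $B(o,t)$. A sequence of skeletons is said to converge if the marked trees are eventually isomorphic to the limit and the weights converge.

\begin{lemma}\label{lem:skeleton}
Let $X_n$ be random ultrametric measure spaces such that $\Sk_\bt(X_n)$ converges weakly for each rational grid. Then $X_n$ converges weakly for GHP to a space $X$ whose law depends only on these limits. For any grid whose entries are almost surely not distances in $X$, $\Sk_\bt(X_n)$ converges weakly to $\Sk_\bt(X)$. This excludes only countably many values of the entries.
\end{lemma}

\begin{proof}
The skeletons control the covering numbers and the masses, so $(X_n)$ is tight. Let $X^\bt$ be the weighted set of leaves of $\Sk_\bt(X)$, pointed at the marked leaf, in which two distinct leaves are at distance $t_i$ if their first common ancestor is at level $i$. This is a continuous function of the skeleton. The projection of $B(o,t_K)$ onto $X^\bt$ preserves the measure and changes distances by at most the mesh $t_0\vee\max_i(t_i-t_{i-1})$.

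Consequently, if $X_m\to X$ and the grids $\bt_m$ have mesh tending to $0$ and last entry tending to $\infty$, then $X_m^{\bt_m}\to X$. The approximation of $X$ by $X^\bt$ is therefore uniform on compact sets. By tightness, any subsequential limit law of $X_n$ equals the limit, along such rational grids, of the limit laws of $X_n^\bt$. This proves the first claim.

If no $t_i$ is a distance in $X$, the distances within $B(o,t_K+1)$ stay away from the $t_i$. A correspondence of small distortion then preserves each relation $d\le t_i$, so $\Sk_\bt$ is continuous at $X$. Finally, the distances of $X$ form a countable union of random finite sets, and each of these contains only countably many values with positive probability.
\end{proof}

\section{Convergence along a sequence}\label{sec:seq}

We begin with some properties of $\psi$. Since $h_x(q)/q=\sum_i\int_0^{x_i}(1-e^{-qy})\,dy$, the function $\phi$ is a Bernstein function, and in particular is concave and increasing. Hence $\psi(q)/q^2$ is non-increasing and
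\begin{equation}\label{eq:bounds}
 q\wedge q^2\le\psi^{(b)}(q)\le q\vee q^2 .
\end{equation}
As $h_x$ is increasing and $h_x(q)\le q$, for $\mathbf q,\mathbf q'\in[0,L]^k$ we have
\[
 |\psi_k^{(b)}(\mathbf q)-\psi_k^{(b)}(\mathbf q')|\le L^{k-1}\sum_j|\psi^{(b)}(q_j)-\psi^{(b)}(q_j')|.
\]
By \eqref{eq:bounds} and the convexity of $\psi$, each $\psi_k^{(b)}$ is thus Lipschitz on bounded sets, uniformly in $b$.

Suppose that $\Pi$ comes down from infinity, let $\eps_n\to0$, and put $b_n=b(\eps_n)$. Consider the conditions
\begin{itemize}
\item[(A)] $\lim_{q\to0}\limsup_n\phi(qb_n)/\phi(b_n)=0$;
\item[(B)] for each $s>0$ the sequence $N(\eps_ns)/b_n$ is tight;
\item[(C)] for each $k\geq1$, $\psi_k^{(b_n)}$ converges pointwise to a function $\Psi_k$.
\end{itemize}
By the Arzel\`a--Ascoli theorem, (C) always holds along a subsequence. Under (A) and (C), $\Psi(q)/q$ is a Bernstein function which tends to $0$ at $0$ and equals $1$ at $1$, so it is strictly increasing.

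\begin{thm}\label{thm:seq}
In either topology, $(\X_{\eps_n})$ is tight if and only if \textup{(A)} and \textup{(B)} hold, and converges weakly if and only if \textup{(A)}, \textup{(B)} and \textup{(C)} hold. The limit is given by \eqref{eq:gen}--\eqref{eq:limit}. Its law as a pointed metric space determines $(\Psi_k:k\ge1)$.
\end{thm}

\subsubsection*{Outline of the proof}
Given the block frequencies at time $t$, the number of blocks in a large sample is close to a Bernstein function of the sample size. The Markov property becomes composition of these functions, which produces the semigroup (Lemma \ref{lem:semigroup}). By thinning the sample we read off the empirical offspring laws between two times, and exchangeability then gives the skeletons (Lemma \ref{lem:suff}). For the converse we derive (A) and (B) from tightness (Lemma \ref{lem:nec}), and recover the environment from large balls of the limit (Lemma \ref{lem:ident}).

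\subsection{Block counts}

In this subsection $\Xi$ is arbitrary. We use two standard facts, see \cite[Chapters 2 and 4]{Ber}. First, given its ranked frequencies $x(t)$, the partition $\Pi(t)$ is obtained by colouring $\N$ by $x(t)$. Second, given the past up to time $s$, $\Pi(s+t)$ is obtained by merging the blocks of $\Pi(s)$, labelled in order of least element, according to an independent copy of $\Pi(t)$.

Let $N^m(t)$ be the number of blocks of $\Pi(t)$ which meet $[m]=\{1,\dots,m\}$. Let $D_x(m)$ be the decrease in the number of blocks among the first $m$ when the blocks are coloured by $x$.

\begin{lemma}\label{lem:colour}
For $m\ge1$ and $h=h_x(m)$ we have $(1-2/m)h\le\E D_x(m)\le h$ and $\E(D_x(m)-h)^2\le6h$.
\end{lemma}

\begin{proof}
We have $\E D_x(m)=\sum_i((1-x_i)^m-1+mx_i)$. For $y\in[0,1]$, the bound $(1-y)e^y\ge1-y^2$ gives
\[
 0\le e^{-my}-(1-y)^m\le my^2e^{-my}\le\tfrac2m(e^{-my}-1+my),
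\]
which proves the first claim. Deleting one block lowers $D_x(m)$ by $1$ if it shares its colour with another of the $m$ blocks, and has no effect otherwise. At most $2D_x(m)$ blocks share their colour, so the Efron--Stein inequality gives $\Var D_x(m)\le2h$. The squared bias is at most $4h^2/m^2\le4h$.
\end{proof}

With $m$ blocks present, the mean rate of decrease is $\gamma(m):=a\binom m2+\int\E D_x(m)\rho(dx)$. This is increasing in $m$, and $(1-2/m)\psi(m)\le\gamma(m)\le\psi(m)$. Define the random element $G_t:=\id-h_{x(t)}$ of $\B$. Lemma \ref{lem:colour}, applied with $x=x(t)$, also yields
\begin{equation}\label{eq:NG}
 \E\big(N^m(t)-G_t(m)\big)^2\le6m .
\end{equation}
Let $p(m,t)=\E[1-(1-F(t))^{m-1}]$ be the probability that $1$ has merged with one of $2,\dots,m$ by time $t$.

\begin{lemma}\label{lem:counts}
Let $m\ge8$ and $t>0$.
\begin{enum}
\item If $t\phi(m)\le1/4$ then $\P(N(t)\ge m/2)\ge1/2$. In particular $\phi$ is unbounded if $\Pi$ comes down from infinity.
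\item $\frac1{16}(1\wedge t\phi(m))\le p(m,t)\le2t\phi(m)$.
\item $\P(N(t)>m)\le\frac4t\int_m^\infty dq/\psi(q)$.
\end{enum}
\end{lemma}

\begin{proof}
Put
\[
 \theta:=1-\frac{\E N^m(t)}m=\frac1m\int_0^t\E\gamma(N^m(s))\,ds\le t\phi(m).
\]
If $\theta\le1/4$, Markov's inequality gives $\P(N^m(t)\ge m/2)\ge1/2$, which proves (i). It also gives $\theta\ge t\gamma(\lceil m/2\rceil)/(2m)\ge t\phi(m)/16$. So in all cases $\theta\ge(1\wedge t\phi(m))/16$. By exchangeability $\theta=\E[1-1/S]$, where $S$ is the size of the block of $1$ in $[m]$. Thus $\theta\le p(m,t)\le2\theta$, and (ii) follows.

For (iii) we use the argument of \cite{Sch}. Let $f(\ell)=\sum_{j\le\ell}1/\gamma(j\vee m)$. The process $f(N^\ell(s))$ has drift at most $-1$ while $N^\ell(s)>m$. So the mean time to reach $[m]$ is at most
\[
 f(\infty)\le\frac{2m}{\psi(m)}+2\int_m^\infty\frac{dq}{\psi(q)}\le4\int_m^\infty\frac{dq}{\psi(q)},
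\]
where we used that $\psi(q)/q^2$ is non-increasing. Apply Markov's inequality and let $\ell\to\infty$.
\end{proof}

\subsection{The limiting semigroup}

Each $g\in\B$ satisfies $g'(q)=\int e^{-qy}\hat\pi_g(dy)$, $q>0$, for a unique probability measure $\hat\pi_g$ on $[0,\infty]$. This correspondence is a homeomorphism, so $\B$ is compact and metrisable. Its elements are $1$-Lipschitz, so convergence is locally uniform and composition is continuous. If $g\ne\id$ then $g(q)<q$ for all $q>0$.

We return to the setting of Theorem \ref{thm:seq}, and often write $\eps,b$ for $\eps_n,b_n$. Put $g^n_t:=\sigma_bG_{\eps t}$. Then $\hat\pi_{g_t^n}$ is the conditional law of $bF(\eps t)$ given $x(\eps t)$.

\begin{lemma}\label{lem:semigroup}
Under \textup{(C)} there is a unique semigroup $(Q_t)$ satisfying \eqref{eq:gen}. For each $t$, the law of $g_t^n$ converges to $Q_t$, and
\begin{equation}\label{eq:first}
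 \int(q-g(q))\,Q_t(dg)\le t\Psi(q).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Uniqueness.} For $f\in C([0,L]^k)$ let $P_tf(\mathbf q)=\int f(g(q_1),\dots,g(q_k))Q_t(dg)$. If $f$ is a polynomial, expanding it around $\mathbf q$ and using \eqref{eq:gen} shows that $(P_tf-f)/t$ converges uniformly as $t\to0$, to a limit determined by the functions $\Psi_j$. For $f\in C^1$ and small $t$, \eqref{eq:gen} gives $\|P_tf-f\|_\infty\le Ct\|\nabla f\|_\infty$. Polynomials are dense in $C^1$, so the convergence extends to all $f\in C^1$, and $(P_t)$ is a strongly continuous contraction semigroup.

Every $g\in\B$ is $C^1$ on $[0,\infty)$ with $0\le g'\le1$, so $P_t$ preserves $C^1$. A dense invariant subspace of the domain of the generator is a core \cite[Proposition 1.3.3]{EK}. Hence $P_t$ is determined for all $k$ and $L$, and so is $Q_t$.

\emph{Moments.} Fix $\mathbf q\in[0,L]^k$ and put $X_j(t)=N^{\lfloor bq_j\rfloor}(\eps t)/b$ and $Y_j(t)=X_j(0)-X_j(t)$. The blocks meeting $[m]$ form an initial segment in the order of least elements. So $(bX_j)_{j\le k}$ is a Markov chain, and a colouring by $x$ takes it from $(m_j)$ to $(m_j-D_x(m_j))$.

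For $\emptyset\ne J\subset[k]$, let $\gamma_J(\mathbf m)$ be the sum, over the transitions from $\mathbf m$, of the rate (in the original time scale) times the product of the decrements of the coordinates in $J$. We claim that if all $m_j$ are at most an integer $M\ge1$, then
\begin{equation}\label{eq:rates}
 |\gamma_J(\mathbf m)-\psi_{|J|}(\mathbf m_J)|\le C_kM^{|J|-3/2}\psi(M).
\end{equation}
For $|J|=1$ the left side is at most $2\phi(M)$. For $|J|\ge2$, the mergers at rate $a$ contribute at most $\psi(M)$. In the remaining part replace the factors $D_x(m_j)$ by $h_x(m_j)$ one at a time. In each difference, bound one of the other factors by $D_x(M)$ or $h:=h_x(M)$, and the rest by $M$. By Lemma \ref{lem:colour} and the Cauchy--Schwarz inequality, each replacement changes the expectation by at most
\[
 M^{|J|-2}\sqrt{6h}\,(h+\sqrt{6h})\le9M^{|J|-3/2}h.
\]
Integrating against $\rho$ proves \eqref{eq:rates}.

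Take $M=\lceil Lb\rceil$ and recall that $\eps\psi(b)=b$. Dynkin's formula gives
\[
 \E\prod_{j=1}^kY_j(t)=\int_0^t\sum_{\emptyset\ne J\subset[k]}\E\Big[\psi^{(b)}_{|J|}(X_J(s))\prod_{j\notin J}Y_j(s)\Big]ds+O(tb^{-1/2}),
\]
with constants depending only on $k$ and $L$. Since $\gamma\le\psi$, we also have
\begin{equation}\label{eq:incr}
 \E|Y_j(t)-Y_j(s)|\le|t-s|\,\psi^{(b)}(q_j).
\end{equation}
So the terms with $J\ne[k]$ are $O(s)$. By the uniform Lipschitz bound, the term with $J=[k]$ is $\psi_k^{(b)}(\mathbf q)+O(s+b^{-1})$. Therefore
\begin{equation}\label{eq:moment}
 \E\prod_{j=1}^kY_j(t)=t\psi_k^{(b)}(\mathbf q)+O(t^2+tb^{-1/2}).
\end{equation}

\emph{Convergence.} By \eqref{eq:NG}, $X_j(t)-g_t^n(q_j)\to0$ in $L^2$. By compactness, any subsequence has a further one along which the law of $g_t^n$ converges for all rational $t$, and hence by \eqref{eq:incr} for all $t$. Call the limits $Q_t$. They satisfy \eqref{eq:gen} by \eqref{eq:moment}, and \eqref{eq:first} by \eqref{eq:incr}.

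By the Markov property we may write $N^m(s+t)=\tilde N^{N^m(s)}(t)$ for all $m$ simultaneously, where $\tilde N$ belongs to an independent copy of the coalescent. Three applications of \eqref{eq:NG} give $g^n_{s+t}(q)-\tilde g^n_t(g^n_s(q))\to0$ in probability for each $q$. So $(Q_t)$ is a semigroup, and uniqueness shows that the whole sequence converges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:seq}}

\begin{lemma}\label{lem:suff}
Under \textup{(A)}, \textup{(B)} and \textup{(C)}, $\X_{\eps_n}$ converges weakly for GHP to a space $\mathbb S$ satisfying \eqref{eq:limit}. Each fixed $r>0$ is almost surely not a distance in $\mathbb S$.
\end{lemma}

\begin{proof}
By (A), $\Psi(q)=o(q)$ at $0$. So \eqref{eq:first} shows that $g'(0)=1$ for $Q_t$-almost every $g$.

Fix a grid and let $N_i=N(\eps t_i)$. Let $\Pi^{(0)}=\Pi(\eps t_0)$, and let $\Pi^{(i)}$ be the independent copy of $\Pi(\eps(t_i-t_{i-1}))$ which takes $\Pi(\eps t_{i-1})$ to $\Pi(\eps t_i)$. Write $g^{n,i}$ for the rescaled Bernstein function of $\Pi^{(i)}$. By Lemma \ref{lem:semigroup}, $(g^{n,i})_{i\le K}$ converges weakly to the environment $(g_i)_{i\le K}$.

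The blocks at the times $\eps t_i$ form a forest with $N_i$ vertices at level $i$. Give each leaf $u$ the weight $w_u$ equal to $b$ times its frequency. By the \emph{data} of the forest we mean the numbers $N_i/b$, the empirical law of the weights, and the empirical law of the number of children at each level $i\ge1$.

\emph{Step 1: the number of leaves.} By (B), along subsequences $(g^{n,0},N_0/b)$ converges weakly to a pair $(g_0,W)$ with $W<\infty$. Since $N_0/b=g^{n,0}(\infty)$, we have $W\ge g_0(\infty)$. As $t_0$ is arbitrary, every $Q_t$ with $t>0$ is carried by bounded functions.

For $0<s\le t_0/2$ let $W_s$ have the law of $g(\infty)$ under $Q_{t_0-s}$. On the event $N(\eps s)\le\lambda b$ we have $N_0\le\tilde N^{\lfloor\lambda b\rfloor}(\eps(t_0-s))$. Let $n\to\infty$ and then $\lambda\to\infty$. By \eqref{eq:NG} and (B), $W$ is stochastically dominated by $W_s$. If $\tilde g\sim Q_s$ is independent of $W_s$, then $\tilde g(W_s)$ has the law of $g_0(\infty)$. The $W_s$ are stochastically dominated by $W_{t_0/2}$, and $\tilde g\to\id$ in probability as $s\to0$. So $W_s$ converges weakly to $g_0(\infty)$. Thus $W$ is stochastically dominated by $g_0(\infty)$, and $W=g_0(\infty)=V_0$ almost surely.

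\emph{Step 2: the data.} The empirical law of the weights has Laplace transform $1-bg^{n,0}(q)/N_0$, which converges to $1-g_0(q)/V_0$.

Next let $i\ge1$ and $z\in[0,1]$, and condition on the coalescent up to time $\eps t_{i-1}$, with $N_{i-1}=m$. The numbers of children $d_v$ at level $i$ are the block sizes of $\Pi^{(i)}$ restricted to $[m]$. Keep each element of $[m]$ independently with probability $1-z$, and count the blocks of $\Pi^{(i)}$ which meet the kept set. By \eqref{eq:NG}, exchangeability and the binomial variance, this count is within $\sqrt{6m}+\sqrt m/2$ in $L^2$ of $bg^{n,i}((1-z)m/b)$. Its conditional mean given $\Pi^{(i)}$ is $\sum_v(1-z^{d_v})$. By Jensen's inequality,
\begin{equation}\label{eq:thin}
 \E\Big[\Big(\frac1b\sum_v(1-z^{d_v})-g^{n,i}\big((1-z)m/b\big)\Big)^2\,\Big|\,N_{i-1}=m\Big]\le\frac{9m}{b^2}.
\end{equation}
Taking $z=0$ shows by induction that $N_i/b\to V_i$. General $z$ then shows that the empirical generating function at level $i$ tends to $f_i$. All these convergences hold jointly in law.

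Since $g_i'(0)=1$, we have $0<V_i<\infty$. The limiting weight law is a probability with mean $1/V_0$, and $f_i$ generates a probability on $\N$ with mean $V_{i-1}/V_i$. Hence, given the environment, the mean total weight below a vertex of $T$ at level $i$ is $1/V_i$. In particular the right side of \eqref{eq:limit} defines a probability measure, also conditionally on the environment.

\emph{Step 3: the skeleton.} As $\Pi^{(i)}$ is exchangeable and independent of the past, we may apply it to the vertices of level $i-1$ labelled in a uniformly random order. Given the data, the vertices of each level are therefore grouped uniformly into families of the prescribed sizes, independently of the lower levels. Given the weighted forest, the leaf containing $1$ is $u$ with probability $w_u/b$.

Let $H\ge0$ be bounded and continuous, and write $\bar H(\tau)=\sum_uw_uH(\tau,u)$ for a weighted tree $\tau$. If $T_n$ is the tree below a uniformly chosen vertex of level $K$, then
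\begin{equation}\label{eq:cond}
 \E\big[H(\Sk_\bt(\X_\eps))\mid\text{data}\big]=\frac{N_K}b\,\E\big[\bar H(T_n)\mid\text{data}\big].
\end{equation}
Exploring $T_n$ from the top amounts to sampling numbers of children, and finally weights, without replacement from the lists of the successive levels. By Skorokhod's representation we may assume that the data converge almost surely. The lengths of the lists tend to infinity, so any fixed number of draws becomes independent. Hence the conditional law of $T_n$ converges to that of $T$ given the environment.

By Fatou's lemma, the lower limit of \eqref{eq:cond} is at least $V_K\E[\bar H(T)\mid\text{environment}]$. Both quantities equal $1$ when $H=1$. Applying the same bound to $\|H\|_\infty-H$ shows that \eqref{eq:cond} converges to this value. Taking expectations and using Lemma \ref{lem:skeleton}, we obtain the convergence of $\X_{\eps_n}$ to a space $\mathbb S$ which satisfies \eqref{eq:limit} for all grids avoiding a countable set.

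\emph{Step 4: no fixed distances.} Let $Z_i$ be the number of vertices at level $i$. Under the law \eqref{eq:limit}, given the environment, the part of the tree at levels $\ge i$ has density $V_KZ_i/V_i$ with respect to the same part of $T$. In $T$ the mean of $Z_j$ is $V_j/V_K$. So in the size-biased tree
\begin{equation}\label{eq:ratio}
 \E[Z_j/Z_i\mid\text{environment}]=V_j/V_i\qquad(i\le j\le K).
\end{equation}
Take a grid $t_0<t_1<r<t_2<t_3$ avoiding the countable set. If $r$ is a distance within $B(o,t_3)$, then $1-Z_2/Z_1\ge1/M(t_0,t_3)$. On the other hand, by \eqref{eq:ratio} and \eqref{eq:first},
\[
 \E[1-Z_2/Z_1]=\E[1-V_2/V_1]\le\E\big[1\wedge(t_2-t_1)\Psi(V_0)/V_0\big].
\]
This tends to $0$ as $t_1,t_2\to r$ with $t_0,t_3$ fixed. So $r$ is almost surely not a distance, and \eqref{eq:limit} holds for all grids.
\end{proof}

In particular the closed balls of each fixed radius converge, so the convergence also holds for the metrics used in \cite{Sen}, which sum over integer radii.

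For the converse, the idea is that a block which merges with one of $\ell$ given blocks out of $m$ typically absorbs at least of order $m/\ell$ blocks. Tightness of the covering numbers prevents this ratio from being large.

\begin{lemma}\label{lem:nec}
If $(\X_{\eps_n})$ is tight for GH, then \textup{(A)} and \textup{(B)} hold.
\end{lemma}

\begin{proof}
Fix $s>0$ and let $M_n$ be the covering number $M(s,s+1)$ of $\X_{\eps_n}$. The sequence $(M_n)$ is tight. Given $N(\eps s)=m$, $M_n$ is the size of the block of $1$ in a copy of $\Pi(\eps)$ restricted to $[m]$. Given also its size, this block meets $\{2,\dots,\ell\}$ with probability at most $\ell M_n/m$, for any $\ell\le m$. Hence
\begin{equation}\label{eq:nec}
 p(\ell,\eps)\,\P(N(\eps s)\ge y)\le\E[1\wedge\ell M_n/y]\qquad(\ell\le y).
\end{equation}
Take $\ell=\lceil b\rceil$ and $y=\lambda\ell$ with $\lambda\geq1$. Lemma \ref{lem:counts}(ii) gives $p(\ell,\eps)\ge1/16$, and letting $\lambda\to\infty$ proves (B).

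Now take $s=1/8$ and $y=b/2$. Lemma \ref{lem:counts}(i) with $m=\lceil b\rceil$ gives $\P(N(\eps s)\ge y)\ge1/2$ for large $n$. With $\ell=\lceil qb\rceil$ and $q<1/4$, \eqref{eq:nec} and Lemma \ref{lem:counts}(ii) give, for large $n$,
\[
 \phi(qb)/\phi(b)\le32\,\E[1\wedge4qM_n].
\]
Letting $q\to0$ proves (A).
\end{proof}

\begin{lemma}\label{lem:ident}
Suppose that two limits in Lemma \ref{lem:suff}, possibly of different coalescents, have the same law as pointed metric spaces. Then they have the same functions $\Psi_k$.
\end{lemma}

\begin{proof}
Fix $\tau>0$ and use the grids $t_i=(i+1)\tau$, $i\le K$. The environments are the initial segments of an i.i.d.\ sequence $g_0,g_1,\dots$ with law $Q_\tau$. By \eqref{eq:gen} and the semigroup property, $Q_\tau$ is not concentrated at $\id$. So almost surely $\sum_i(q-g_i(q))=\infty$ for all rational $q>0$. As $q-g_i(q)$ is increasing in $q$ and $V_{i-1}-V_i=V_{i-1}-g_i(V_{i-1})$, this forces $V_K\to0$.

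By \eqref{eq:ratio} with $j=K$, for fixed $i$ we have $Z_i\to\infty$ in probability as $K\to\infty$. Condition on the environment, the levels $\ge i$, and the ancestor at level $i\geq1$ of the marked leaf. By \eqref{eq:limit}, the other $Z_i-1$ vertices of that level have independent numbers of children with generating function $f_i$. So the empirical offspring laws at any finite set of levels converge jointly in law to the corresponding $f_i$. These empirical laws are functions of the pointed metric space. Its law therefore determines the law of $(f_i)_{i\ge1}$.

The sequence $(f_i)$ determines the ratios $V_{i-1}/V_i=f_i'(1)$. By \eqref{eq:env} it then determines $\sigma_{V_0}g_i$ on $[0,V_{i-1}/V_0]$, and so everywhere by analyticity. This last step is continuous, since restriction to an interval is a continuous injection of the compact set $\B$. Given $V_0$, the functions $\sigma_{V_0}g_i$, $i\ge1$, are i.i.d., and their empirical measure tends to $\sigma_{V_0}Q_\tau$. Thus the law of the random measure $\sigma_{V_0}Q_\tau$ is determined.

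It follows that the semigroups $Q,\tilde Q$ of the two limits satisfy $\tilde Q_\tau=\sigma_{c(\tau)}Q_\tau$ for some $c(\tau)>0$. Since $\sigma_c$ respects composition, $\tilde Q_1=\sigma_{c(1/j)}Q_1$ for every $j\in\N$. A function $g\ne\id$ in $\B$ with $g'(0)=1$ is strictly concave, so $c\mapsto\int\sigma_cg(1)\,Q_1(dg)$ is strictly decreasing. Hence $c=c(1/j)$ does not depend on $j$. Letting $j\to\infty$ in \eqref{eq:gen} gives $\tilde\Psi_k(\mathbf q)=c^{-k}\Psi_k(c\mathbf q)$. Finally $\Psi(1)=\tilde\Psi(1)=1$ and $\Psi(q)/q$ is strictly increasing, so $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seq}]
Every subsequence has a further one satisfying (C). So (A) and (B) imply tightness for GHP by Lemma \ref{lem:suff}, and Lemma \ref{lem:nec} shows that tightness for GH implies (A) and (B). If $\X_{\eps_n}$ converges for GH, then Lemmas \ref{lem:suff} and \ref{lem:ident} show that all subsequential limits of $(\psi_k^{(b_n)})_{k\ge1}$ agree, which is (C). The other claims are Lemmas \ref{lem:suff} and \ref{lem:ident}.
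\end{proof}

\section{\texorpdfstring{$\Xi$}{Xi} Case}\label{sec:xi}

\subsection{Proof of Theorem \ref{thm:tight}}

By concavity, $\phi(\lambda b)-\phi(b)\le(\lambda-1)(\phi(2b)-\phi(b))$ for $\lambda\ge2$. So (i) is equivalent to
\begin{equation}\label{eq:increase}
 \phi(\lambda b)\ge2\phi(b)\quad\text{for some }\lambda>1\text{ and all large }b .
\end{equation}

Assume \eqref{eq:increase}. Then there are $C,\eta>0$ such that $\phi(yb)\ge C^{-1}y^\eta\phi(b)$ for all $y\ge1$ and all large $b$. This gives (A) along every sequence, and also
\[
 \int_{yb}^\infty\frac{dq}{\psi(q)}\le\frac{Cy^{-\eta}}{\eta\,\phi(b)} .
\]
By Lemma \ref{lem:counts}(iii), $\Pi$ comes down from infinity and (B) holds along every sequence. Theorem \ref{thm:seq} gives (iii), and hence (ii). Along any sequence satisfying (C), $b_nF(\eps_n)$ converges weakly to the law $\int\hat\pi_g\,Q_1(dg)$. This law is carried by $(0,\infty)$, because $g'(0)=1$ and $g(\infty)<\infty$ almost surely. So (iv) holds with $c=b$.

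Assume (ii), and suppose that \eqref{eq:increase} fails. Then there are $b_n\to\infty$ with $\phi(b_n)<2\phi(b_n/n)$. Condition (A) fails for $\eps_n=1/\phi(b_n)$, which contradicts Lemma \ref{lem:nec}.

Finally assume (iv). Since $\E F(\eps)=p(2,\eps)\to0$, we have $c(\eps)\to\infty$. By tightness in $(0,\infty)$ we can choose $0<q_0<q_1$ such that, with $m_i=\lceil q_ic(\eps)\rceil$,
\[
 p(m_0,\eps)\le1/128,\qquad p(m_1,\eps)\ge1/2\qquad\text{for all small }\eps .
\]
Lemma \ref{lem:counts}(ii) gives $\eps\phi(m_0)\le1/8$ and $\eps\phi(m_1)\ge1/4$. In particular $\phi$ is unbounded. For large $b$ take $\eps=1/(8\phi(b))$. Then $m_0\le b$, so $m_1\le\lambda b$ with $\lambda=2q_1/q_0$, and $\phi(\lambda b)\ge\phi(m_1)\ge2\phi(b)$. This is \eqref{eq:increase}. \qed

\subsection{Proof of Theorem \ref{thm:xi}}

If (i) holds, then Theorem \ref{thm:tight} applies, so $\Pi$ comes down from infinity and (A), (B), (C) hold along every sequence. Theorem \ref{thm:seq} gives (iii), which implies (ii). If (ii) holds, then (A) and (C) hold along every sequence. As $b(\eps)$ takes all large values, each $\psi_k^{(b)}$ converges as $b\to\infty$. For $k=1$ this says that $\psi$ is regularly varying. Its index is at most $2$ by \eqref{eq:bounds} and larger than $1$ by (A). This proves the equivalence.

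By Theorem \ref{thm:seq}, the limit laws correspond bijectively to the families $(\Psi_k)$ which arise in (i). It remains to match these with the admissible pairs. Put $\kappa(g)=1-g(1)$. This function is continuous on $\B$ and vanishes only at $\id$. As in \eqref{eq:bounds}, $q-g(q)\le(q\vee q^2)\kappa(g)$. By the Stone--Weierstrass theorem, the polynomials in the functions $g\mapsto q-g(q)$ are dense in $C(\B)$. So \eqref{eq:R} determines the finite measure $\kappa^2R$, and hence $R$.

\emph{Every limit comes from an admissible pair.} Let $R^b$ be the image of $\rho/\phi(b)$ under $x\mapsto\sigma_b(\id-h_x)$. Then $\int\kappa\,dR^b\le1$, and
\[
 \psi_k^{(b)}(\mathbf q)=\int\prod_j(q_j-g(q_j))\,R^b(dg)\qquad(k\ge2).
\]
Under (i), the integral of every polynomial against $\kappa^2R^b$ converges, so these measures converge weakly on $\B$. They give mass at most $\eta$ to $\{\kappa<\eta\}$. So the limit does not charge $\id$, and we can write it as $\kappa^2R$. For $k\ge2$ the function $\kappa^{-2}\prod_j(q_j-g(q_j))$ is bounded and continuous away from $\id$, which gives \eqref{eq:R}. Fatou's lemma gives $\int\kappa\,dR\le1$. Passing to the limit in $\sigma_cR^b=(\phi(bc)/\phi(b))R^{bc}$ gives $\sigma_cR=c^{\alpha-1}R$.

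\emph{Every admissible pair occurs.} For an admissible pair,
\begin{equation}\label{eq:hom}
 \int\kappa(\sigma_cg)\,R(dg)=c^{\alpha-1}\int\kappa\,dR .
\end{equation}
Suppose first that $\alpha=2$. For $c\ge1$ we have $\kappa(\sigma_cg)/c\le\kappa(g)\wedge c^{-1}$. Dividing \eqref{eq:hom} by $c$ and letting $c\to\infty$ gives $R=0$ by dominated convergence. This pair is realised by Kingman's coalescent.

Now let $\alpha<2$. Letting $c\to0$ in \eqref{eq:hom} shows that $g'(0)=1$ for $R$-almost every $g$. For such a $g$, the tail $\bar\pi_g$ of its L\'evy measure satisfies
\[
 \int_0^\infty\bar\pi_g(y)\,dy\le1,\qquad q-g(q)=\int_0^\infty q(1-e^{-qy})\,\bar\pi_g(y)\,dy .
\]
Define $x[g]\in\Delta$ by $\#\{i:x_i[g]>y\}=\lfloor\bar\pi_g(y)\rfloor$ for almost every $y>0$. The L\'evy measure of $\sigma_{1/b}g$ has tail $b\bar\pi_g(by)$, so
\begin{equation}\label{eq:round}
 \frac1b\,h_{x[\sigma_{1/b}g]}(bq)=\int_0^\infty q(1-e^{-qy})\frac{\lfloor b\bar\pi_g(y)\rfloor}b\,dy .
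\end{equation}
This is at most $q-g(q)$ and tends to it as $b\to\infty$.

Let $a=0$ and let $\rho$ be the image of $R$ under $g\mapsto x[g]$, restricted to $\Delta\setminus\{0\}$. The corresponding $\Xi$ is finite, since $\sum_ix_i[g]^2\le e\,h_{x[g]}(1)\le e\,\kappa(g)$. By homogeneity, \eqref{eq:round} and dominated convergence, for every $k\ge1$,
\[
 \frac{\psi_k(b\mathbf q)}{b^{k+\alpha-1}}=\int\prod_j\frac{h_{x[\sigma_{1/b}g]}(bq_j)}b\,R(dg)\longrightarrow\int\prod_j(q_j-g(q_j))\,R(dg).
\]
For $k=1$ the limit is $q^\alpha\int\kappa\,dR$. Now add to $\Xi$ the multiple of the $\Lambda$-measure $y^{1-\alpha}dy$ which contributes $(1-\int\kappa\,dR+o(1))b^\alpha$ to $\psi(b)$. For any $\Lambda$-measure the bound $h_x(q)\le qx_1$ gives
\begin{equation}\label{eq:lambdak}
 \psi_k(b\mathbf q)\le\Lambda[0,1]\,b^kq_1\cdots q_k\qquad(k\ge2).
\end{equation}
So the limits for $k\ge2$ are unchanged. The resulting coalescent has $\psi(b)\sim b^\alpha$ and satisfies (i) with \eqref{eq:R}. When $R=0$ it is a $\Lambda$-coalescent, and the limit is $\mathbb S_\alpha$. \qed

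\section{\texorpdfstring{$\Lambda$}{Lambda} Case}\label{sec:lambda}

Consider a $\Lambda$-coalescent with $\phi$ unbounded. By \eqref{eq:lambdak}, $\psi_k^{(b)}\to0$ for all $k\ge2$. So (C) reduces to $\psi^{(b_n)}\to\Psi$. The limit is a branching mechanism, since its derivative is a limit of Bernstein functions, and (A) says that it is critical. The solutions $u_t$ of \eqref{eq:u} are the Laplace exponents of the associated branching process, and so belong to $\B$. Their point masses form a semigroup which satisfies \eqref{eq:gen} with $\Psi_k=0$ for $k\ge2$. By Lemma \ref{lem:semigroup} this semigroup is $(Q_t)$.

We will also use \cite[Theorem 1]{BBL10}, with the criterion recalled there: if a $\Lambda$-coalescent comes down from infinity, then $\int_1^\infty dq/\psi(q)<\infty$ and
\begin{equation}\label{eq:speed}
 \frac{N(t)}{v(t)}\to1\quad\text{almost surely as }t\to0,\qquad\text{where }\int_{v(t)}^\infty\frac{dq}{\psi(q)}=t .
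\end{equation}

\subsection{Proof of Theorem \ref{thm:lambda}}

We have $\psi''(q)=\int e^{-qy}\Lambda(dy)$. By Karamata's Tauberian theorem, (i) holds if and only if $\psi''$ is regularly varying at infinity with index $\alpha-2$. Since $\alpha>1$, Karamata's integration theorem and the monotone density theorem show that this is equivalent to regular variation of $\psi$ with index $\alpha$; see \cite[Sections 1.5--1.7]{BGT}. So the equivalence of (i), (ii) and (iii) follows from Theorem \ref{thm:xi}. They imply (iv), because $b(\eps)F(\eps)$ then converges to the law on $(0,\infty)$ with Laplace transform $u_1'$.

\subsubsection*{Condition (iv) implies (i)}

We first show that a critical branching mechanism $\Theta\ne0$ is determined by the time one map $U$ of its flow \eqref{eq:u}. We have
\[
 \int_{U(q)}^q\frac{dy}{\Theta(y)}=1,\qquad \Theta(U(q))=U'(q)\Theta(q).
\]
So the ratio $r$ of two mechanisms with the same $U$ satisfies $r\circ U=r$. Since $\Theta(cq)/\Theta(q)\in[c,c^2]$ for $c\ge1$, it also satisfies $|\log r(q)-\log r(q')|\le|\log(q/q')|$. The iterates $U^j(q)$ tend to $0$, and $U'(0)=1$. Hence for $q'\in[U(q),q]$ we have $U^j(q')/U^j(q)\to1$, and so $r(q')=r(q)$. Thus $r$ is constant, and the first identity shows that $r=1$.

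Now assume (iv). By Theorem \ref{thm:tight}, $\Pi$ comes down from infinity, and (A) and (B) hold along every sequence. Take any sequence along which $\psi^{(b_n)}$ converges, say to $\Psi$. Both $b_nF(\eps_n)$ and $c(\eps_n)F(\eps_n)$ converge weakly in $(0,\infty)$. So along a subsequence $c(\eps_n)/b_n\to\lambda\in(0,\infty)$, and the limit in (iv) has Laplace transform $(\sigma_\lambda u_1)'$.

Hence $\sigma_\lambda u_1$ does not depend on the sequence. It is the time one map of $\Theta(q)=\Psi(\lambda q)/\lambda$, so $\Theta$ does not depend on the sequence either. As $1/\lambda$ is the only positive solution of $\Theta(q)=q$, the same is true of $\lambda$ and $\Psi$. Therefore $\psi^{(b)}$ converges as $b\to\infty$. So $\psi$ is regularly varying, with index in $(1,2]$ by (A) and \eqref{eq:bounds}.

\subsubsection*{Almost sure convergence}

Assume (i), and first take $\eps_n=2^{-n}$. Since $\phi(q)\le\Lambda[0,1]q/2$, we have $1/b_n=O(2^{-n})$.

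The map $\ell\mapsto\E N^\ell(t)$ is $1$-Lipschitz. So the jumps of the martingale $s\mapsto\E[N^m(t)\mid\Pi(r),r\le s]$ are bounded in absolute value by those of $N^m$. A merger of $j$ blocks has squared decrement $(j-1)^2\le2\binom j2$, and each pair of blocks merges at rate $\Lambda[0,1]$. Hence $\Var N^m(t)\le\Lambda[0,1]\,tm^2$. With \eqref{eq:NG} this gives $\Var g_t^n(q)=O(2^{-n})$.

Fix a rational grid and use the notation of Lemma \ref{lem:suff}, enlarging the probability space to carry the partitions $\Pi^{(i)}$ for all $n$. By Chebyshev's inequality and the Borel--Cantelli lemma, the functions $g^{n,i}$ converge almost surely to the deterministic environment. We know that $N_0/b_n\to V_0$ in probability, and \eqref{eq:speed} makes this almost sure. The bound \eqref{eq:thin} is summable in $n$ for $m=O(b_n)$. By induction on the level, all the data converge almost surely.

Let $H\ge0$ be continuous and vanish unless the tree has at most $L$ vertices and all its weights are at most $L$. Then $\bar H$ is bounded. If $T_v$ denotes the tree below a vertex $v$ of level $K$, then
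\begin{equation}\label{eq:quenched}
 \int H\big(\Sk_\bt(E,\eps_n^{-1}\delta,b_n\nu,\xi)\big)\,\nu(d\xi)=\frac{N_K}{b_n}\cdot\frac1{N_K}\sum_v\bar H(T_v).
\end{equation}
The conditional mean of \eqref{eq:quenched} given the data is \eqref{eq:cond}. By Step 3 of Lemma \ref{lem:suff} it converges almost surely to $\E H(\Sk_\bt(\mathbb S_\alpha))$.

Given the data, the values of $\bar H$ at two distinct uniformly chosen vertices are determined by at most $2L$ draws without replacement from lists of length at least $N_K$. These draws can be coupled with independent ones outside an event of probability $O(L^2/N_K)$. So the average in \eqref{eq:quenched} has conditional variance $O(1/N_K)$. This is $O(2^{-n})$ on the event $N_K\ge V_Kb_n/2$, which almost surely holds for all large $n$. By the Borel--Cantelli lemma, \eqref{eq:quenched} converges almost surely to $\E H(\Sk_\bt(\mathbb S_\alpha))$. Countably many such $H$ determine weak convergence to a probability measure. Lemma \ref{lem:skeleton}, applied to the conditional laws, now proves the claim along $2^{-n}$.

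Finally write $\eps=c2^{-n}$ with $c\in[1/2,1]$. The space at scale $\eps$ is obtained from the space at scale $2^{-n}$ by dividing distances by $c$ and multiplying masses by $b(\eps)/b(2^{-n})$. By regular variation this factor tends to $c^{-1/(\alpha-1)}$, uniformly in $c$. Rescaling is jointly continuous in the space and the two factors. By (iii), the limiting rescaling preserves the law of $\mathbb S_\alpha$. So the convergence holds as $\eps\to0$ on the same almost sure event. \qed

\subsection{Proof of Theorem \ref{thm:subseq}}

Put
\[
 I_n(\lambda):=\int_\lambda^\infty\frac{dq}{\psi^{(b_n)}(q)}=\frac1{\eps_n}\int_{\lambda b_n}^\infty\frac{dq}{\psi(q)} .
\]
Then $v(\eps_ns)\le\lambda b_n$ if and only if $I_n(\lambda)\le s$. By \eqref{eq:speed}, (B) is equivalent to $\lim_{\lambda\to\infty}\limsup_nI_n(\lambda)=0$. Given $\psi^{(b_n)}\to\Psi$, this is equivalent to $I_n(1)\to\int_1^\infty dq/\Psi(q)<\infty$. So (A), (B) and (C) together are equivalent to convergence in $\M$. Theorem \ref{thm:seq} now gives everything except the last claim.

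For that we adapt Doeblin's construction of universal laws \cite[XVII.9]{Fel}, which was used for coagulation equations in \cite{MeP}. The space $\M$ is separable and metrisable. The mechanisms whose measure $L$ has compact support and no atom at $0$ are dense in it. Indeed, a term $cq^2$ can be replaced by $cq^\beta$ with $\beta\uparrow2$, using dominated convergence for the integral. Restricting $L$ to $[0,y]$ then lowers $\Psi(q)$ by at most $q\int_{(y,\infty)}z^{-1}L(dz)$. For large $y$ this is a uniformly small fraction of $\Psi(q)$ on $[1,\infty)$, and we can renormalise.

Choose a countable dense set of such mechanisms. List it as $\Theta_1,\Theta_2,\dots$, with each member repeated infinitely often. Let $L_j$ be the measure of $\Theta_j$ and $|L_j|$ its total mass. Choose $a_j>0$ with $\sum_{i>j}a_i|L_i|\le a_j/j$. Since $\Theta_i(q)=o(q^2)$ at infinity, we can then choose inductively $y_j\uparrow\infty$ such that $L_j$ is carried by $[0,y_j)$ and
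\[
 \sum_{i<j}a_iy_i^2\,\Theta_i(y_j/y_i)\le a_jy_j^2/j .
\]
Let $\Lambda$ be the sum of the images of $a_jL_j$ under $y\mapsto y/y_j$. This is a finite measure on $[0,1)$ with $\psi(q)=\sum_ja_jy_j^2\Theta_j(q/y_j)$. The coalescent comes down from infinity by Lemma \ref{lem:counts}(iii). Using $\Theta_i(q)\le|L_i|q^2/2$ for $i>j$ and \eqref{eq:bounds} for $i<j$, we get
\[
 0\le\frac{\psi(y_jq)}{a_jy_j^2}-\Theta_j(q)\le\frac{2(q\vee q^2)}j .
\]
Along the indices $j$ for which $\Theta_j$ equals a given $\Theta$, it follows that $\psi^{(y_j)}\to\Theta$ pointwise. The left inequality gives dominated convergence of the integrals, so the convergence holds in $\M$. The limit points of $\psi^{(b)}$ as $b\to\infty$ form a closed subset of $\M$. This subset is dense, so it is all of $\M$. \qed

\end{document}
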